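\documentclass[a4paper]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage{mathrsfs}
\usepackage{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{corollary*}{Corollary}

\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\cl}{\operatorname{cl}}
\newcommand\cC{\mathscr C}
\newcommand\cF{\mathscr F}
\newcommand\e{\varepsilon}
\newcommand\bA{\mathbb A}
\newcommand\bF{\mathbb F}
\newcommand\bR{\mathbb R}
\newcommand\bN{\mathbb N}

\let\le\leqslant
\let\ge\geqslant

\begin{document}

\title[Prescribed Covering Dimensions of Products of Groups]{Prescribed Covering Dimensions\\
of Products\\ of Topological Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The Kat\v etov covering dimensions of all finite products formed from a sequence of zero-dimensional
topological groups can be prescribed arbitrarily, subject only to monotonicity, and the products of
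dimension zero can be made Lindel\"of. In particular, the square of a strongly zero-dimensional
Lindel\"of group can have any dimension, finite or infinite. In contrast, if one of two factors is
metrizable, then the product inequality fails by at most one.
\end{abstract}

\maketitle

The subject of this paper is the extent to which the product theorem for covering dimension fails in
topological groups. All spaces are Tychonoff. As in \cite{Ch}, $\dim$ stands for the \v Cech covering
dimension, defined by means of finite open covers, and $\dim_0$ for the Kat\v etov covering dimension,
defined by means of finite cozero covers. Thus, $\dim_0X=\dim\beta X$, and $\dim_0X=\dim X$ if $X$ is
normal. We call $X$ \emph{strongly zero-dimensional} if $\dim_0X=0$; every nonempty Lindel\"of space
with a base of clopen sets has this property. A group topology is \emph{linear} if open subgroups form
a base at the identity. Such a topology has a base of clopen sets.

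Shakhmatov's question \cite{88} of whether $\dim_0(G\times H)\le\dim_0G+\dim_0H$ for all topological
groups (see also \cite{A-vM}) was answered by Sipacheva \cite{S1}, who found strongly zero-dimensional
Lindel\"of groups $G$ and $H$ with $\dim_0(G\times H)>0$. Later she made one of the factors
second-countable and obtained a strongly zero-dimensional group with a closed subgroup of positive
dimension \cite{S2,S3}. These papers do not determine the dimensions in question. For spaces, the first
counterexamples are due to Wage \cite{W} and Przymusi\'nski \cite{Prz2}; the latter constructed, for
each $n$, a space $X$ such that $X^n$ is Lindel\"of, $X^{n+1}$ is normal, and
$\dim X^n=0<\dim X^{n+1}$. A higher-dimensional version of Wage's example was given by
Tsuda~\cite{Ts}. In another direction, Hattori \cite{H} constructed separable metrizable groups $G$
with $\dim G=n$ and $\dim G^\omega=d$ for any integers $1\le n\le d$.

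We describe all possibilities for finite products. For groups $G_1,G_2,\dots$, the function
$(a_1,a_2,\dots)\mapsto\dim_0\prod_jG_j^{a_j}$ on finitely supported sequences is monotone, because
subproducts are retracts. Our main result, Theorem~\ref{main}, says that every monotone function
vanishing at zero occurs, and that the products of dimension zero can be made Lindel\"of. For example,
every nondecreasing sequence in $\{0,1,\dots,\infty\}$ has the form $(\dim_0G^n)_{n\ge1}$. We deduce
that closed subgroups of one strongly zero-dimensional group can have all dimensions, and we show that
the free topological group of a strongly zero-dimensional Lindel\"of space can be infinite-dimensional
(Theorem~\ref{sub}). Finally, we prove that $\dim_0(X\times Y)\le\dim_0X+\dim Y+1$ whenever $Y$ is
metrizable, together with a similar estimate for countable products (Theorem~\ref{plus}). Both
estimates are sharp for groups. All results are proved in ZFC.

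\smallskip

Like Przymusi\'nski \cite{Prz2}, we refine the topology of the Cantor set by van Douwen's method
\cite{vD}, using $n$-cardinality \cite{Prz1}. Like Sipacheva, we pass to groups by means of the
retraction of Gartside, Reznichenko, and Sipacheva \cite{GRS}. Two more ingredients are needed. A group
contains products of arbitrarily many pieces of its generating set, and we bound their dimensions by a
general position argument modeled on that of Anderson and Keisler \cite{AK}. To make the dimension
jump at a given power, we use the fact that fewer than $n$ vectors cannot span $\bF_2^n$.

The classical theorems of dimension theory which we use can be found in \cite{Eng}. Among them are the
subspace, countable closed sum, and product theorems for separable metrizable spaces and the fact that
the set of points of $\bR^n$ with at most $m$ rational coordinates has dimension at most $m$. We write
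$\bN=\{1,2,\dots\}$, $\omega=\bN\cup\{0\}$, and $I=[-1,1]$, and we use the maximum norm on $\bR^m$.

Fix a nonempty countable set $\Lambda$, numbers $m_\lambda\in\bN$, and pairwise disjoint nonempty
countable (possibly finite) sets $\Xi_\lambda$, $\lambda\in\Lambda$. These data will be specified in
each application. Let $C_\lambda$ be a copy of the Cantor set $\{0,1\}^\bN$, regarded also as a subset
of $\bR$, and let $(C,\tau)$ be the topological sum of all $C_\lambda$. For $x\in C_\lambda$ and
$p\in\omega$, the \emph{cone} $[x|p]$ of level $p$ consists of the points of $C_\lambda$ with the same
first $p$ digits as $x$. A subset of $C_\lambda\times I^{m_\lambda}$ is \emph{large} if it is closed
and projects onto $C_\lambda$. The first lemma is a variant of the classical construction of totally
disconnected spaces of high dimension (see, e.g., \cite{RSW}).

\begin{lemma}\label{graph}
For each $\lambda$, there exist a map $f\colon C_\lambda\to I^{m_\lambda}$ and points
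$h(U)\in I^{m_\lambda}$, indexed by the cones $U\subset C_\lambda$, such that $h([x|p])\to f(x)$ as
$p\to\infty$ for every $x$, and the graph of $f$ meets every large set in $2^\omega$ points. If
$m_\lambda=1$, then, in addition, $h(U)=\min_Uf$.
\end{lemma}

\begin{proof}
The nonempty closed subsets of $C_\lambda\times I^{m_\lambda}$ form a compact metrizable space. Since
$C_\lambda\cong C_\lambda^2$, there is a continuous map $x\mapsto K_x$ of $C_\lambda$ onto this space
all of whose fibers have cardinality $2^\omega$. Let $\psi\colon I\to I^{m_\lambda}$ be a continuous
surjection, equal to the identity if $m_\lambda=1$. The set
$$
\{(x,s)\in C_\lambda\times I: s=1\text{ or }(x,\psi(s))\in K_x\}
$$
is compact, so the least element $\ell(x)$ of its section over $x$ is a lower semicontinuous function
of $x$. Put $f=\psi\circ\ell$ and $h(U)=\psi(\min_U\ell)$. Semicontinuity gives $h([x|p])\to f(x)$. If
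$K$ is large, then $(x,f(x))\in K$ whenever $K_x=K$.
\end{proof}

For $x\in C_\lambda$, we put $\hat x=(x,f(x))\in\bR^{m_\lambda+1}$. Let $\rho\supset\tau$ be the
topology on $C$ in which each $C_\lambda$ is open and is embedded in $\bR^{m_\lambda+1}$ by
$x\mapsto\hat x$. It is Polish, because the graph of a pointwise limit of continuous maps is a
$G_\delta$-set.

Let $M_n$ be the Cauchy matrix $(1/(i+j))_{i,j\le n}$; all of its square submatrices are nonsingular.
We say that $T\subset C$ is \emph{generic} if, for any distinct $x_1,\dots,x_s\in T$ with
$x_i\in C_{\lambda_i}$, the vector $M_n(\hat x_1,\dots,\hat x_s)$, where $n=\sum_i(m_{\lambda_i}+1)$,
has at most $m=\max_im_{\lambda_i}$ rational coordinates. In other words, $(\hat x_1,\dots,\hat x_s)$
must avoid countably many \emph{forbidden} affine subspaces of type $(\lambda_1,\dots,\lambda_s)$,
each obtained by assigning rational values to $m+1$ coordinates of $M_nv$, $v\in\bR^n$.

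Given pairwise disjoint cones $U_1,\dots,U_k$ and a set $J\subset\{1,\dots,k\}$, we denote by $\mu$
the product topology on $\prod_iU_i$ in which $U_i$ carries $\rho$ for $i\in J$ and $\tau$ for
$i\notin J$. A subset of $\prod_iU_i$ is \emph{$k$-countable} \cite{Prz1} if it is covered by countably
many \emph{slices} $\{z:z_i=x\}$. Otherwise it is \emph{$k$-uncountable}, and then an obvious recursion
gives uncountably many of its points any two of which differ in every coordinate.

\begin{lemma}\label{choice}
Suppose that $T_0\subset E\subset C$, $|E|<2^\omega$, and $T_0$ is generic.
\begin{enumerate}
\item[(a)]
For every large $K\subset C_\lambda\times I^{m_\lambda}$, there is an $x\in C_\lambda\setminus E$ such
that $\hat x\in K$ and $T_0\cup\{x\}$ is generic.
\item[(b)]
Let $P\subset\prod_{i\le k}U_i$ be $\mu$-closed. Suppose that
$\{z\in P:z_i\in T\text{ for }i\in J\}$ is $k$-uncountable for some generic $T\supset T_0$. Then there
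is a $z\in P$ with no coordinate in $E$ such that $T_0\cup\{z_i:i\in J\}$ is generic.
\end{enumerate}
\end{lemma}

\begin{proof}
In case (a), we set $k=1$, $J=\{1\}$, and $U_1=C_\lambda$. The map $e(z)=(\hat z_i)_{i\in J}$ is a
$\mu$-continuous map to a Euclidean space. By a \emph{pattern} we mean a forbidden subspace, of some
type $(\lambda_1,\dots,\lambda_s)$, together with a way of filling its $s$ places with distinct points
of $T_0$ and distinct variables $z_i$, $i\in J$, in accordance with the type. Substituting the points
into the equations of the forbidden subspace, we obtain a possibly empty affine subspace $L$ of the
target space of $e$. There are fewer than $2^\omega$ patterns. If $z$ has no coordinate in $E$ and
$e(z)$ avoids all these $L$, then $T_0\cup\{z_i:i\in J\}$ is generic.

(a) If a pattern does not use the variable, then $L$ is empty. If it does, then $L$ has at most one
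point, because an $(m+1)\times(m_\lambda+1)$ submatrix of $M_n$ with $m\ge m_\lambda$ has independent
columns. So fewer than $2^\omega$ of the points provided by Lemma~\ref{graph} are excluded.

(b) Take an uncountable $R\subset P$ whose points pairwise differ in every coordinate and satisfy
$z_i\in T$ for $i\in J$. Let $V$ be an affine subspace of the least possible dimension $q$ containing
$e(z)$ for uncountably many $z\in R$. Shrinking $R$, we may assume that $e(R)\subset V$ and that all
nonempty relatively $\mu$-open subsets of $R$ are uncountable. Then $Q=\cl_\mu R\subset P$ is a Polish
space without isolated points, and $e(Q)\subset V$. Slices and preimages under $e$ of proper affine
subspaces of $V$ are closed and meet $R$ in countable sets, so their traces on $Q$ are nowhere dense.
Choosing points one at a time, we see that the closed sets
\begin{gather*}
\{(z,z')\in Q^2:z_i=z'_i\text{ for some }i\},\\
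\{(z^0,\dots,z^q)\in Q^{q+1}:e(z^0),\dots,e(z^q)\text{ are affinely dependent}\}
\end{gather*}
are nowhere dense too. By the Kuratowski--Mycielski theorem \cite[Theorem~19.1]{Ke}, there is a Cantor
set $Q'\subset Q$ no tuple of distinct points of which belongs to either of them. Thus, a slice
contains at most one point of $Q'$, and a proper affine subspace of $V$ contains $e(z)$ for at most
$q$ points $z\in Q'$.

Given a pattern, choose a $z\in R$ none of whose coordinates is among the finitely many points of
$T_0$ used in it. Since $T$ is generic, $e(z)\notin L$. Hence $L\cap V\ne V$, and the pattern excludes
only finitely many points of $Q'$. So does each point of $E$. Any remaining point of $Q'$ is as
required.
\end{proof}

For a nonempty finite set $A\subset C_\lambda$, we put $\Phi(A)=f(x)$ if $A=\{x\}$; otherwise, we put
$\Phi(A)=h(U)$, where $U$ is the smallest cone containing $A$.

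Suppose that $C$ is partitioned into a set $T$ and sets $S_\xi\subset C_\lambda$, where
$\lambda\in\Lambda$ and $\xi\in\Xi_\lambda$. A \emph{box} is a product
$$
Z=X_1\times\dots\times X_k,\qquad X_i=U_i\cap\Bigl(T\cup\bigcup_{\xi\in\Theta_i}S_\xi\Bigr),
$$
specified by pairwise disjoint cones $U_i\subset C_{\lambda_i}$ and sets
$\Theta_i\subset\Xi_{\lambda_i}$. With a box we always associate the set
$J=\{i:\Theta_i=\varnothing\}$ and the corresponding topology $\mu$.

\begin{theorem}\label{base}
There exist such a partition, with $T$ generic, and a first-countable topology $\sigma\supset\tau$ on
$C$ with the following properties.
\begin{enumerate}
\item
$\sigma$ has a base of $\tau$-compact sets, and at every $x\notin T$ the cones $[x|p]$ form a local
base.
\item
For any $t\in T$ and $\e>0$, there is a $\sigma$-neighborhood $N$ of $t$ such that
$\|\Phi(A)-f(t)\|<\e$ for all nonempty finite $A\subset N$.
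\item
Every large subset of $C_\lambda\times I^{m_\lambda}$ contains $\hat t$ for uncountably many
$t\in T\cap C_\lambda$.
\item
Let $Z\subset(C,\sigma)^k$ be a box, and let $D_n$, $n\in\bN$, be closed in $Z$. If
$Z\cap\bigcap_n\cl_\mu D_n$ is $k$-uncountable, then $\bigcap_nD_n$ contains a point $z$ such that
$z_i\notin T$ for all $i\notin J$.
\end{enumerate}
\end{theorem}

\begin{proof}
A \emph{task of the first kind} is a large subset of some $C_\lambda\times I^{m_\lambda}$. A \emph{task
of the second kind} consists of pairwise disjoint cones $U_i\subset C_{\lambda_i}$, $i\le k$, a set
$J\subset\{1,\dots,k\}$, elements $\xi_i\in\Xi_{\lambda_i}$ for $i\notin J$, and a sequence of
countable sets $A_n\subset\prod_iU_i$. List the tasks in a sequence of length $2^\omega$ in which each
of them appears cofinally often.

At each step we assign finitely many new points to members of the partition. Let $E_\alpha$ be the set
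of points assigned before step $\alpha$, and let $T_\alpha$ consist of those assigned to $T$. The sets
$T_\alpha$ will be generic. When a point $t\in C_\lambda$ is assigned to $T$ at step $\alpha$, we also
define a $\tau$-compact set $N(t)\subset C_\lambda\cap(T_\alpha\cup\{t\})$ containing $t$. Writing
$N_p(x)=N(x)\cap[x|p]$, we require that
\begin{enumerate}
\item[(i)] for each $x\in N(t)$, there be a $p$ with $N_p(x)\subset N(t)$;
\item[(ii)] for each $\e>0$, the inequality in (2) hold with $N=N_p(t)$ for some $p$.
\end{enumerate}

If the $\alpha$th task is a large set $K$, then we use Lemma~\ref{choice}(a) to find a
$t\notin E_\alpha$ such that $\hat t\in K$ and $T_\alpha\cup\{t\}$ is generic. We assign $t$ to $T$
and put $N(t)=\{t\}$.

If the task is of the second kind, then we do nothing unless the following two conditions hold. First,
the $i$th coordinates of all points of $\bigcup_nA_n$ belong to $T_\alpha$ for $i\in J$. Secondly,
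there is a $z\in\bigcap_n\cl_\mu A_n$ with no coordinate in $E_\alpha$ for which
$T_\alpha\cup\{z_i:i\in J\}$ is generic. If they hold, we take such a $z$ and assign $z_i$ to $T$ for
$i\in J$ and to $S_{\xi_i}$ for $i\notin J$. Choose a sequence $(z^l)_{l\in\bN}$ in $\bigcup_nA_n$
which $\mu$-converges to $z$ and visits each $A_n$ infinitely often. For $i\in J$, we have
$z^l_i\ne z_i$, so the length $p_{i,l}$ of the common initial segment of $z_i^l$ and $z_i$ is finite.
Choosing the $z^l$ recursively, we make $p_{i,l}$ strictly increase with $l$ for each $i\in J$. By
(ii), there are $q_{i,l}>p_{i,l}$ such that $\|\Phi(A)-f(z_i^l)\|<1/l$ for all nonempty finite subsets
$A$ of $N^{i,l}=N_{q_{i,l}}(z_i^l)$. Put
$$
N(z_i)=\{z_i\}\cup\bigcup_{l\in\bN}N^{i,l}\qquad(i\in J).
$$
Every point of $N^{i,l}$ shares exactly $p_{i,l}$ initial digits with $z_i$. Hence $N(z_i)$ is
$\tau$-compact, and it inherits (i) from the sets $N(z_i^l)$. Let $A\ne\{z_i\}$ be a nonempty finite
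subset of $N_p(z_i)$, and let $l$ be the least index for which $A$ meets $N^{i,l}$. Then
$p_{i,l}\ge p$, and either $A\subset N^{i,l}$ or $\Phi(A)=h([z_i|p_{i,l}])$. Both $f(z_i^l)$ and
$h([z_i|p_{i,l}])$ tend to $f(z_i)$ as $l\to\infty$, and (ii) follows.

After the recursion, we assign each remaining point of $C_\lambda$ to an arbitrary $S_\xi$ with
$\xi\in\Xi_\lambda$, and we put $N(x)=C_\lambda$ for all $x\in C_\lambda\setminus T$. The set $T$ is
generic as the union of a chain of generic sets. By (i), the sets $N_p(x)$, $p\in\omega$, are open
local bases of a topology $\sigma$. Properties (1)--(3) hold by construction.

To prove (4), choose countable $\mu$-dense sets $A_n\subset D_n$ and elements $\xi_i\in\Theta_i$ for
$i\notin J$. Since $2^\omega$ has uncountable cofinality, the resulting task appears at a step $\alpha$
at which the first of the two conditions holds. The second holds by Lemma~\ref{choice}(b) applied to
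$T_\alpha$, $E_\alpha$, $T$, and $P=\bigcap_n\cl_\mu A_n$. The point $z$ chosen at this step belongs to
$Z$, and $z_i\notin T$ for $i\notin J$. Moreover, $z_i^l\to z_i$ in $\sigma$, by the definition of
$N(z_i)$ if $i\in J$ and by (1) otherwise. Therefore, $z\in\bigcap_nD_n$.
\end{proof}

From now on, subsets of $C$ and of its powers carry the topologies induced by $\sigma$, unless another
topology is named, and (1)--(4) refer to Theorem~\ref{base}. By (1), $C$ has a base of clopen sets. By
(2), $f$ is continuous at the points of $T$, so $\mu$ is coarser than the topology of a box. For a
countable family $\cC$ of clopen subsets of $C$, let $\mu[\cC]$ be the second-countable topology on a
box generated by $\mu$ and the sets $\{z:z_i\in N\}$, where $N\in\cC$ and $i\le k$. The next proof
extends that of \cite[Lemma~2]{S1}.

\begin{lemma}\label{box}
Every box with $J=\varnothing$ is Lindel\"of. Every continuous real-valued function on an arbitrary box
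is $\mu[\cC]$-continuous for some countable family $\cC$ of clopen subsets of $C$.
\end{lemma}

\begin{proof}
Let $\gamma$ be an open cover of a box $Z$, and suppose that $\gamma$ is countable or $J=\varnothing$.
We claim that, for some countable $\cC$, the $\mu[\cC]$-interiors of the members of $\gamma$ cover
$Z$. The first assertion follows at once. To obtain the second, apply the claim, for each $n$, to the
cover by the preimages of the rational intervals of length less than $1/n$.

We prove the claim by induction on $k$, starting with the one-point product for $k=0$. Let $P$ be the
set of points of $Z$ which lie in the $\mu$-interior (relative to $Z$) of no member of $\gamma$. Then
$P$ is $k$-countable. Indeed, if $\gamma$ is countable, this is (4) for the complements of its members.
If $J=\varnothing$, then, by (1), every point of $P$ has a coordinate in $T$, and (4) applies with all
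$D_n$ equal to $P$.

It remains to find a countable family which takes care of the points of a single slice, say
$\{x\}\times Z'$, where $x\in X_1$ and $Z'=X_2\times\dots\times X_k$. Let $\{N_p:p\in\omega\}$ be a
clopen base at $x$. For $O\in\gamma$ and $p\in\omega$, let $O_p$ be the largest open subset of $Z'$
with $(N_p\cap X_1)\times O_p\subset O$. The sets $O_p$ form a cover of $Z'$ to which the induction
hypothesis applies. Adding all $N_p$ to the family it provides, we obtain the required family.
\end{proof}

\begin{lemma}\label{lower}
Let $T_\lambda=T\cap C_\lambda$ and $m=m_\lambda$.
\begin{enumerate}
\item[(a)]
If $X$ is a space and $\iota\colon T_\lambda\to X$ and $F\colon X\to I^m$ are continuous maps with
$F\circ\iota=f|_{T_\lambda}$, then $\dim_0X\ge m$.
\item[(b)]
The space $T_\lambda$ is normal, $\dim T_\lambda\ge m$, and $T_\lambda$ is not Lindel\"of.
\end{enumerate}
\end{lemma}

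\begin{proof}
(a) Suppose that $\dim\beta X<m$. Extend $F$ to $\beta X$. By the theorem on extending maps to spheres,
we can redefine it on the preimage of $[-\frac14,\frac14]^m$ so that it remains continuous and maps
this preimage to the boundary of that cube. Composing with $\iota$, we obtain a continuous map
$g\colon T_\lambda\to\bR^m\setminus\{0\}$ with $\|g-f\|\le\frac12$. By (4) for the box $T_\lambda$, the
$\rho$-interiors of the members of a countable open cover of $T_\lambda$ cover all but countably many
points. Hence $g$ is $\rho$-continuous on a set $T'$ with countable complement in $T_\lambda$. For
$i\le m$, consider the subsets
$$
A_i^\pm=\{\hat t:t\in T',\ \pm g_i(t)>0\}\cup\{(x,y):y_i=\pm1\}
$$
of the metrizable space $C_\lambda\times I^m$. The $\rho$-continuity of $g$ and the inequality
$\|g-f\|\le\frac12$ show that neither of $A_i^+$ and $A_i^-$ meets the closure of the other. So they
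have disjoint open neighborhoods $O_i^+$ and $O_i^-$. Let $K$ be the complement of
$\bigcup_i(O_i^+\cup O_i^-)$. Partitions between the $m$ pairs of opposite faces of $I^m$ always have a
common point; therefore, $K$ meets each $\{x\}\times I^m$, that is, $K$ is large. By (3), $\hat t\in K$
for some $t\in T'$. Then $g(t)=0$, a contradiction.

(b) Let $D_1$ and $D_2$ be disjoint closed subsets of $T_\lambda$. By (4), $D_1\cap\cl_\rho D_2$ is
countable. Using clopen neighborhoods of the points of this set and a countable base of $\rho$ for the
other points, we cover $D_1$ by countably many open sets whose closures miss $D_2$. The same can be
done with $D_1$ and $D_2$ interchanged, which implies normality. Now (a) with $X=T_\lambda$ gives
$\dim T_\lambda\ge m>0$. Since $T_\lambda$ has a clopen base, it cannot be Lindel\"of.
\end{proof}

For $\xi\in\Xi_\lambda$, we put $Y_\xi=C_\lambda\setminus S_\xi$. Let $B(Y_\xi)$ be the Boolean group
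of finite subsets of $Y_\xi$ under symmetric difference. We give it the Hausdorff linear topology
determined by the subgroups
$$
B_\gamma=\{g:|g\cap N|\text{ is even for all }N\in\gamma\},
$$
where $\gamma$ runs over the countable clopen partitions of $Y_\xi$. These subgroups have countable
index. The map $y\mapsto\{y\}$ is continuous, and so is the map $g\mapsto g\cap U$ for each cone $U$.
Part (a) of the next lemma comes from \cite{GRS}; we include its proof for our topology.

\begin{lemma}\label{retr}
\textup{(a)} There is a continuous map $r\colon B(Y_\xi)\to Y_\xi$ with $r(\{y\})=y$ for all $y$.

\textup{(b)} If $\Xi_\lambda$ is finite, then the map $(y_\xi)\mapsto\Phi(\{y_\xi:\xi\in\Xi_\lambda\})$
is continuous on $\prod_{\xi\in\Xi_\lambda}Y_\xi$.
\end{lemma}

\begin{proof}
(a) On the clopen subgroup of sets of even size, let $r$ be constant. Suppose that $|g|$ is odd. If a
cone meets $g$ in an odd number of points, then so does exactly one of its two halves. Hence there is
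a unique $y$ such that $|g\cap[y|p]|$ is odd for all $p$. Clearly, $y\in g$; we put $r(g)=y$.

Take a $p$ with $g\cap[y|p]=\{y\}$ and any $\tau$-compact open neighborhood $N\subset[y|p]$ of $y$.
Partition $C_\lambda$ into $N$, the maximal cones contained in $[y|p]\setminus N$, and the cones of
level $p$ other than $[y|p]$. Let $\gamma$ be the trace of this partition on $Y_\xi$, and let
$g'\in g+B_\gamma$. The sets $g'$ and $g$ have the same parity in each cone of level at most $p$, so
$r(g')\in[y|p]$. In each maximal cone of $[y|p]\setminus N$, the set $g'$ has an even number of points.
Hence $r(g')\in N$.

(b) Near a tuple whose entries are not all equal, the map is constant. If all entries are equal, then
their common value lies in $\bigcap_\xi Y_\xi=T_\lambda$, and (2) applies.
\end{proof}

Let $\bA$ be the set of sequences $a=(a_j)_{j\in\bN}$ in $\omega$ with finitely many nonzero terms,
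ordered coordinatewise. For groups $G_1,G_2,\dots$ and $a\in\bA$, we write $G^a=\prod_jG_j^{a_j}$.

\begin{theorem}\label{main}
Let $d\colon\bA\to\omega\cup\{\infty\}$ be a function such that $d(0)=0$ and $d(a)\le d(b)$ whenever
$a\le b$. Then there exist Boolean groups $G_1,G_2,\dots$ with linear topologies such that, for every
$b\in\bA$,
\begin{enumerate}
\item[(i)] $\dim_0G^b=d(b)$ and $\dim G^b\ge d(b)$\textup;
\item[(ii)] $G^b$ is Lindel\"of if and only if $d(b)=0$, and in this case $\dim G^b=0$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $d$ vanishes identically, we take trivial groups. Otherwise, let
$$
\Lambda=\{(a,m)\in\bA\times\bN:m\le d(a)\}.
$$
For $\lambda=(a,m)$, put $m_\lambda=m$ and $V_{\lambda,j}=\bF_2^{a_j}$, and let $\Xi_{\lambda,j}$ be
the set of nonzero linear functionals on $V_{\lambda,j}$. We regard these sets as pairwise disjoint.
The set $\Xi_\lambda=\bigcup_j\Xi_{\lambda,j}$ is finite, and it is nonempty because $a\ne0$. Apply
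Theorem~\ref{base} to these data.

Let $G_j$ be the group of all finitely supported functions $g$ on $C$ such that, for every $\lambda$,
$$
g(C_\lambda)\subset V_{\lambda,j}\qquad\text{and}\qquad
g(S_\xi)\subset\ker\xi\quad\text{for all }\xi\in\Xi_{\lambda,j}.
$$
Each $\xi\in\Xi_{\lambda,j}$ determines a homomorphism $G_j\to B(Y_\xi)$, namely,
$g\mapsto\{x\in C_\lambda:\xi(g(x))=1\}$. These homomorphisms separate points. We give $G_j$ the
coarsest topology in which they are continuous; it is a Hausdorff linear group topology.

Fix $b\in\bA$. We view an element of $G^b$ as a finitely supported function on $C$ whose values on
$C_\lambda$ are arrays $w=(w^{j,l})_{j\in\bN,\,l\le b_j}$ from the finite group
$W_\lambda=\prod_jV_{\lambda,j}^{b_j}$. The topology of $G^b$ is generated by the homomorphisms
$$
\pi_{\xi,l}\colon G^b\to B(Y_\xi),\qquad\pi_{\xi,l}(g)=\{x\in C_\lambda:\xi(g(x)^{j,l})=1\},
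$$
where $\xi\in\Xi_{\lambda,j}$ and $1\le l\le b_j$. For $w\in W_\lambda$, put
$$
\Theta(w)=\bigcup_j\{\xi\in\Xi_{\lambda,j}:\xi(w^{j,l})=0\text{ for all }l\le b_j\}.
$$
The value $w$ is allowed at $x\in C_\lambda$ exactly when $x\in T$ or $x\in S_\xi$ for some
$\xi\in\Theta(w)$. If $\lambda=(a,m)$ and $\Theta(w)$ is empty, then, for every $j$, the $b_j$ vectors
$w^{j,l}$ span $\bF_2^{a_j}$, so that $a\le b$. Thus,
\begin{equation}
\Theta(w)=\varnothing\quad\text{implies}\quad m_\lambda\le d(b).\tag{$*$}
\end{equation}

\emph{Decomposition into cells.}
Take pairwise disjoint cones $U_i\subset C_{\lambda_i}$ and nonzero arrays $w_i\in W_{\lambda_i}$,
$i\le k$. Let $Z$ be the box with $\Theta_i=\Theta(w_i)$. For $z\in\prod_iU_i$, let $\iota(z)$ be the
function equal to $w_i$ at $z_i$ for each $i$ and to zero elsewhere. Then $\iota(z)\in G^b$ if and only
if $z\in Z$. We call $\iota(Z)$ a \emph{cell}. There are countably many cells, and they cover
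$G^b\setminus\{0\}$. The map $\iota\colon Z\to G^b$ is continuous. Indeed, for
$\xi\in\Xi_{\lambda,j}$, the element $\pi_{\xi,l}(\iota(z))$ is the sum of the singletons $\{z_i\}$
over those $i$ for which $\lambda_i=\lambda$ and $\xi(w_i^{j,l})=1$, and $X_i\subset Y_\xi$ for each
such $i$.

Given $i\le k$ and $\xi\in\Xi_{\lambda_i,j}\setminus\Theta_i$, choose an $l$ with $\xi(w_i^{j,l})=1$
and put
$$
c_{i,\xi}(g)=r(\pi_{\xi,l}(g)\cap U_i).
$$
This is a continuous map $G^b\to Y_\xi$, and $c_{i,\xi}(\iota(z))=z_i$ for $z\in Z$. Since $w_i\ne0$,
it is defined for at least one $\xi$; we fix such a $\xi$ and write $c_i=c_{i,\xi}$. In particular,
$\iota$ embeds $Z$ in $G^b$. If $i\in J$, then $c_{i,\xi}$ is defined for all $\xi\in\Xi_{\lambda_i}$.
In this case, by Lemma~\ref{retr}(b), the formula
$$
F_i(g)=\Phi(\{c_{i,\xi}(g):\xi\in\Xi_{\lambda_i}\})
$$
defines a continuous map on the whole of $G^b$, and $F_i(\iota(z))=f(z_i)$ for $z\in Z$.

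For a cone $U\subset C_\lambda$, put $\Sigma_U(g)=\sum_{x\in U}g(x)\in W_\lambda$. This sum is
determined by the parities of the finitely many sets $\pi_{\xi,l}(g)\cap U$ with $\xi\in\Xi_\lambda$,
so $\Sigma_U$ is a continuous map from $G^b$ to a finite discrete space. The map
$\Sigma=(\Sigma_U)_U$ is defined and injective on the set of all finitely supported functions sending
each $C_\lambda$ to $W_\lambda$, and $\Sigma\circ\iota$ is $\tau$-continuous on $\prod_iU_i$. Hence the
cell $\iota(Z)$ is the preimage in $G^b$ of the compact set $\Sigma(\iota(\prod_iU_i))$. It follows
that the cells are closed in every topology on $G^b$ in which all $\Sigma_U$ are continuous.

\emph{The lower bounds and assertion \textup{(ii)}.}
Let $m\in\bN$ and $m\le d(b)$. Take $\lambda=(b,m)$, and let $w\in W_\lambda$ consist of bases of the
spaces $\bF_2^{b_j}$. Then $\Theta(w)=\varnothing$, and the box determined by $U_1=C_\lambda$ and
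$w_1=w$ is $T_\lambda$. Lemma~\ref{lower}(a), applied to $\iota$ and $F_1$, gives $\dim_0G^b\ge m$.
Since $G^b$ contains a closed copy of $T_\lambda$, Lemma~\ref{lower}(b) shows that $\dim G^b\ge m$ and
that $G^b$ is not Lindel\"of. If, on the other hand, $d(b)=0$, then $J=\varnothing$ for every cell by
$(*)$. By Lemma~\ref{box}, $G^b$ is then Lindel\"of, and hence $\dim G^b=\dim_0G^b=0$.

\emph{The upper bound.}
Suppose that $d(b)$ is finite. For the box $Z$ of any cell, we have
\begin{equation}
\dim(Z,\mu)\le d(b).\tag{$**$}
\end{equation}
Indeed, the factors with $i\notin J$ are zero-dimensional. The coordinates $z_i$, $i\in J$, are
distinct points of the generic set $T$. So, by $(*)$, if $J\ne\varnothing$, the map
$(z_i)_{i\in J}\mapsto M_n(\hat z_i)_{i\in J}$ embeds $\prod_{i\in J}(X_i,\rho)$ in the set of points
of $\bR^n$ with at most $d(b)$ rational coordinates.

Consider a finite cozero cover of $G^b$. Let $\cF_0$ be the countable family consisting of continuous
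functions defining this cover and of the coordinates of the maps $F_i$ for all cells. By
Lemma~\ref{box}, there is one countable family $\cC$ of clopen subsets of $C$, containing all cones,
such that $u\circ\iota$ is $\mu[\cC]$-continuous for every cell and every $u\in\cF_0$. Let $\cF_1$
consist of all $\Sigma_U$ and of the characteristic functions of the clopen sets $c_i^{-1}(N)$, for all
cells, all $i$, and all $N\in\cC$. The family $\cF_0\cup\cF_1$ generates a separable metrizable
topology $\nu$ on $G^b$, coarser than the original one, in which all cells are closed.

Identify a cell with its box $Z$. The topology $\nu|_Z$ contains $\mu$, because $\cC$ contains the
cones and $\cF_0$ contains the coordinates of the $F_i$. The topology generated on $Z$ by $\mu$ and
$\cF_1$ contains $\mu[\cC]$, so it makes all members of $\cF_0$ continuous; hence it equals $\nu|_Z$.
Each member of $\cF_1$ takes finitely many values. Therefore, $(Z,\nu|_Z)$ embeds in
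$(Z,\mu)\times\{0,1\}^\omega$, and its dimension is at most $d(b)$ by $(**)$. The countable closed sum
theorem yields $\dim(G^b,\nu)\le d(b)$. The given cover is $\nu$-open, so it has a finite $\nu$-open
refinement in which each point belongs to at most $d(b)+1$ sets. All $\nu$-open sets are cozero in
$G^b$. Thus, $\dim_0G^b\le d(b)$.
\end{proof}

\begin{corollary*}
\textup{(a)} For any $0\le d_1\le d_2\le\dots\le\infty$, there is a Boolean group $G$ with linear
topology such that $\dim_0G^n=d_n$ for all $n\in\bN$ and $G^n$ is Lindel\"of whenever $d_n=0$.

\textup{(b)} For each $m\in\bN\cup\{\infty\}$, there are Boolean groups $G$ and $H$, all of whose
finite powers are Lindel\"of and strongly zero-dimensional, such that $\dim_0(G\times H)=m$.
\end{corollary*}

\begin{proof}
For (a), take $d(a)=d_{a_1}$, where $d_0=0$. For (b), take $d(a)=m$ if $a_1a_2>0$ and $d(a)=0$
otherwise.
\end{proof}

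We now turn to subgroups and to the free and free Abelian topological groups $F(X)$ and $A(X)$ (see
\cite{AT}). For linear topologies, the existence of a closed subgroup of positive dimension in a
strongly zero-dimensional Boolean group was left unsettled in the last remark of \cite{S3}.

\begin{theorem}\label{sub}
\textup{(a)} There is a strongly zero-dimensional Boolean group with linear topology which has, for
every $m\in\omega\cup\{\infty\}$, a closed subgroup $H_m$ with $\dim_0H_m=m$.

\textup{(b)} There is a strongly zero-dimensional first-countable Lindel\"of space $X$ with
$\dim_0F(X)=\dim_0A(X)=\infty$.
\end{theorem}

\begin{proof}
(a) Take groups $H_m$ with $\dim_0H_m=m$ from the proof of Theorem~\ref{main}, and let
$H=\prod_mH_m$. Since the subgroups $B_\gamma$ have countable index, $H$ is a topological subgroup of a
product $\Pi$ of countable discrete Boolean groups. We use a familiar device for obtaining closed
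embeddings (cf.\ \cite[Section~8.2]{AT}). Let $L\subset\Pi^\omega$ be the group of sequences which are
eventually constant with final value in $H$. The constant sequences form a closed subgroup of $L$
topologically isomorphic to $H$, and $L$ is dense in a product of countable discrete spaces. By
Arhangel'skii's factorization theorem (see \cite[Section~1.7]{AT}), a continuous real-valued function
on a dense subspace of a product of second-countable spaces factors continuously through the
projection of this subspace to a countable subproduct. Hence every finite cozero cover of $L$ is the
preimage of an open cover of a zero-dimensional separable metrizable space, and $\dim_0L=0$.

(b) Apply Theorem~\ref{base} with $\Lambda=\bN$, $m_\lambda=\lambda$, and $|\Xi_\lambda|=2$. Let $X$ be
the topological sum of all $Y_\xi$. Each summand is a box with $J=\varnothing$, so $X$ is Lindel\"of
and strongly zero-dimensional. Fix $\lambda$, and let $\Xi_\lambda=\{\xi,\eta\}$. Map $X$ to
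$B(Y_\xi)\times B(Y_\eta)$ by sending $y\in Y_\xi$ to $(\{y\},0)$, $y\in Y_\eta$ to $(0,\{y\})$, and
the other summands to zero. This map extends to a continuous homomorphism $(u,v)$ on $F(X)$. For
$t\in T_\lambda$, let $\iota(t)\in F(X)$ be the product of the copies of $t$ in $Y_\xi$ and $Y_\eta$.
The continuous map $g\mapsto\Phi(\{r(u(g)),r(v(g))\})$ takes $\iota(t)$ to $f(t)$. By
Lemma~\ref{lower}(a), $\dim_0F(X)\ge\lambda$. The same argument applies to $A(X)$.
\end{proof}

It is natural to ask whether $H$ in part (b) of the corollary can be second-countable, as in
\cite{S3}. For $m\ge2$, it cannot even be metrizable. The reason is related to the theorem of
Oversteegen and Tymchatyn \cite{OT} that almost zero-dimensional spaces are at most one-dimensional.
The passage to the graph of a single semicontinuous function in the next proof follows the idea of
Abry and Dijkstra \cite{AD}.

\begin{lemma}\label{kadec}
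Let $\pi\colon Z\to K$ be a continuous map to a compact space with $\dim K\le n$. Suppose that, for
every continuous $u\colon Z\to[0,1]$, there are continuous functions $h_k\colon K\to[0,1]$ with the
following property: for any $z\in Z$ and $\e>0$, there are a neighborhood $O$ of $z$ and a $k_0$ such
that $|h_k(\pi(z'))-u(z)|<\e$ for all $z'\in O$ and $k\ge k_0$. Then $\dim_0Z\le n+1$.
\end{lemma}

\begin{proof}
Let a finite cozero cover of $Z$ be defined by $u_1,\dots,u_s\colon Z\to[0,1]$, and let $h_{i,k}$ be
the corresponding functions on $K$. By Marde\v si\'c's factorization theorem (see \cite{Eng}), this
countable family factors through a compact metrizable space of dimension at most $n$. So we may assume
$K$ to be metrizable. The functions
$$
v_{i,k}=\sup_{l\ge k}h_{i,l}\qquad\text{and}\qquad w_{i,k}=\sup_{l\ge k}(1-h_{i,l})
$$
are lower semicontinuous on $K$. Their compositions with $\pi$ are continuous. Indeed,
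$u_i(z)\le v_{i,k}(\pi(z))$, so the functions $h_{i,l}\circ\pi$ with $l$ sufficiently large are less
than $v_{i,k}(\pi(z))+\e$ on a common neighborhood of $z$, and the finitely many remaining ones are
continuous. The argument for $w_{i,k}$ is the same.

Enumerate all $v_{i,k}$ and $w_{i,k}$ as $\varphi_1,\varphi_2,\dots$, put
$\varphi=\sum_j2^{-j}\varphi_j$, and let $\Gamma\subset K\times\bR$ be the graph of $\varphi$. Then
$\dim\Gamma\le n+1$, and $e(z)=(\pi(z),\varphi(\pi(z)))$ is a continuous map $Z\to\Gamma$. We regard
functions on $K$ as functions on $\Gamma$. On $\Gamma$, the function $\varphi$ is continuous, so
$2^{-j}\varphi_j=\varphi-\sum_{l\ne j}2^{-l}\varphi_l$ is upper semicontinuous. Thus, all $\varphi_j$
are continuous on $\Gamma$. The upper semicontinuous function $\inf_kv_{i,k}$ and the lower
semicontinuous function $1-\inf_kw_{i,k}$ both take the value $u_i(z)$ at $e(z)$. Hence each $u_i$
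factors continuously through $e(Z)$. So our cover is the preimage of an open cover of the separable
metrizable space $e(Z)$, whose dimension is at most $n+1$.
\end{proof}

\begin{theorem}\label{plus}
Let $X$, $Y$, $X_1,X_2,\dots$ be nonempty spaces, and let $Y$ be metrizable. Then
\begin{enumerate}
\item[(a)] $\dim_0(X\times Y)\le\dim_0X+\dim Y+1$\textup;
\item[(b)] $\dim_0\prod_{i\in\bN}X_i\le\sup_k\dim_0(X_1\times\dots\times X_k)+1$.
\end{enumerate}
Equality can occur in both cases for topological groups with the right-hand side equal to $1$. In
particular, there is a Boolean group $G$ such that all finite powers of $G$ are Lindel\"of and strongly
zero-dimensional, while $\dim_0G^\omega=1$.
\end{theorem}

\begin{proof}
We may assume the right-hand sides to be finite, and we apply Lemma~\ref{kadec} to the natural maps to
the following compact spaces $K$.

(a) Let $K=\beta(\beta X\times Y)$. The product inequality for $\dim$ holds when one factor is compact
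and the other is paracompact \cite{Mo}, so $\dim K\le\dim_0X+\dim Y$. Fix a metric on $Y$. Given $k$,
take a locally finite partition of unity $(p_\alpha)$ on $Y$ whose supports are nonempty and have
diameter at most $1/k$, and choose a point $y_\alpha$ in the support of each $p_\alpha$. For a
continuous $u\colon X\times Y\to[0,1]$, the function
$$
(x,y)\mapsto\sum_\alpha p_\alpha(y)\,u(x,y_\alpha)
$$
extends continuously to $\beta X\times Y$ and hence to a function $h_k$ on $K$. If $u$ differs from
$u(x,y)$ by less than $\e$ on the product of a neighborhood $O$ of $x$ and the $2\delta$-ball about
$y$, then so does $h_k$ on the product of $O$ and the $\delta$-ball, provided that $1/k<\delta$.

(b) Let $K$ be the inverse limit of the spaces $\beta(X_1\times\dots\times X_k)$. An inverse limit of
compact spaces of dimension at most $n$ has dimension at most $n$. Fix points $o_i\in X_i$, and let
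$h_k$ be induced by the function $(x_1,\dots,x_k)\mapsto u(x_1,\dots,x_k,o_{k+1},o_{k+2},\dots)$. The
hypothesis of the lemma holds because a basic neighborhood restricts only finitely many coordinates.

By \cite[Theorem~1]{S3}, there are strongly zero-dimensional groups, one of them second-countable,
whose product has positive dimension $\dim_0$. This gives equality in~(a).

To obtain equality in (b), apply Theorem~\ref{base} with a single index $\lambda$, $m_\lambda=1$, and
$\Xi_\lambda=\bN$. Let $G$ be the subgroup of $\prod_nB(Y_n)$ consisting of the finitely supported
elements. An element of $G^k$ is an array of finite sets, almost all empty. Separate the points
occurring in it by disjoint cones, and record to which entries of the array each point belongs. The
elements with the same cones and records form a continuous image of a box in which all $\Theta_i$ are
cofinite. Thus, $G^k$ is Lindel\"of by Lemma~\ref{box}. Its topology is linear, so $\dim_0G^k=0$.

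For $y=(y_n)\in\prod_nY_n$, let $p(y)$ be the supremum of those $p$ for which
$y_1,\dots,y_p\in[y_1|p]$. Put $\Psi(y)=h([y_1|p(y)])$ if $p(y)$ is finite and $\Psi(y)=f(y_1)$
otherwise. In the first case, $\Psi$ is constant near $y$. In the second, all $y_n$ equal one point
$t\in\bigcap_nY_n=T$. Since $h(U)=\min_Uf$, for each $p$ and all $y'$ sufficiently close to $y$ we have
$$
h([t|p])\le\Psi(y')\le f(y_1').
$$
As $h([t|p])\to f(t)$ and $f$ is continuous at $t$, the function $\Psi$ is continuous. Define
$F\colon G^\omega\to I$ by $F(g_1,g_2,\dots)=\Psi\bigl((r(g_n(n)))_n\bigr)$. For $t\in T$, let
$\iota(t)=(g_1,g_2,\dots)$, where $g_n(n)=\{t\}$ and the other coordinates of $g_n$ are zero. Both maps
are continuous and $F(\iota(t))=f(t)$, so $\dim_0G^\omega\ge1$ by Lemma~\ref{lower}(a).
\end{proof}

\begin{remark}
By Theorem~\ref{plus}(a), the product of groups constructed in \cite[Theorem~1]{S3} has dimension
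$\dim_0$ exactly $1$.
\end{remark}

\begin{remark}
Theorem~\ref{main} gives, for each $n$, a group $G$ such that $G^n$ is Lindel\"of and $G^{n+1}$ is not.
A Lindel\"of group with non-Lindel\"of square was obtained in ZFC earlier, by a different method, by
Peng and Wu \cite{PW}.
\end{remark}

\begin{remark}
When $0<d(b)<\infty$, Theorem~\ref{main} gives only a lower bound for the \v Cech dimension of $G^b$.
We do not know whether all the groups $G^b$ can be made normal; this would give $\dim G^b=d(b)$ as
well.
\end{remark}

\begin{thebibliography}{99}

\bibitem{AD}
M.~Abry and J.~J.~Dijkstra, ``On topological Kadec norms,'' Math. Ann. \textbf{332}, 759--765 (2005).

\bibitem{AK}
R.~D.~Anderson and J.~E.~Keisler, ``An example in dimension theory,'' Proc. Amer. Math. Soc.
\textbf{18}, 709--713 (1967).

\bibitem{A-vM}
A.~V.~Arhangel'skii and J.~van~Mill, ``Some aspects of dimension theory for topological groups,''
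Indag. Math. \textbf{29}, 202--225 (2018).

\bibitem{AT}
A.~Arhangel'skii and M.~Tkachenko, \textit{Topological Groups and Related Structures} (Atlantis
Press/World Sci., Amsterdam--Paris, 2008).

\bibitem{Ch}
M.~G.~Charalambous, \textit{Dimension Theory: A Selection of Theorems and Counterexamples} (Springer,
Cham, 2019).

\bibitem{vD}
E.~K.~van~Douwen, ``A technique for constructing honest locally compact submetrizable examples,''
Topol. Appl. \textbf{47}, 179--201 (1992).

\bibitem{Eng}
R.~Engelking, \textit{Theory of Dimensions, Finite and Infinite} (Heldermann, Lemgo, 1995).

\bibitem{GRS}
P.~M.~Gartside, E.~A.~Reznichenko, and O.~V.~Sipacheva, ``Mal'tsev and retral spaces,'' Topol. Appl.
\textbf{80}, 115--129 (1997).

\bibitem{H}
Y.~Hattori, ``Dimension and products of topological groups,'' Yokohama Math. J. \textbf{42}, 31--40
(1994).

\bibitem{Ke}
A.~S.~Kechris, \textit{Classical Descriptive Set Theory} (Springer, New York, 1995).

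\bibitem{Mo}
K.~Morita, ``On the dimension of product spaces,'' Amer. J. Math. \textbf{75}, 205--223 (1953).

\bibitem{OT}
L.~G.~Oversteegen and E.~D.~Tymchatyn, ``On the dimension of certain totally disconnected spaces,''
Proc. Amer. Math. Soc. \textbf{122}, 885--891 (1994).

\bibitem{PW}
Y.~Peng and L.~Wu, ``A Lindel\"of group with non-Lindel\"of square,'' Adv. Math. \textbf{325},
215--242 (2018).

\bibitem{Prz1}
T.~C.~Przymusi\'nski, ``On the notion of $n$-cardinality,'' Proc. Amer. Math. Soc. \textbf{69},
333--338 (1978).

\bibitem{Prz2}
T.~C.~Przymusi\'nski, ``On the dimension of product spaces and an example of M.~Wage,'' Proc. Amer.
Math. Soc. \textbf{76}, 315--321 (1979).

\bibitem{RSW}
L.~R.~Rubin, R.~M.~Schori, and J.~J.~Walsh, ``New dimension-theory techniques for constructing
infinite-dimensional examples,'' General Topology Appl. \textbf{10}, 93--102 (1979).

\bibitem{88}
D.~Shakhmatov, ``A survey of current researches and open problems in the dimension theory of
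topological groups,'' Questions Answers Gen. Topology \textbf{8}, 101--128 (1990).

\bibitem{S1}
O.~Sipacheva, ``No product theorem for the covering dimension of topological groups,''
arXiv:2207.04961 (2022).

\bibitem{S2}
O.~Sipacheva, ``No subgroup theorem for the covering dimension of topological groups,''
arXiv:2303.04593 (2023).

\bibitem{S3}
O.~Sipacheva, ``There are no product and subgroup theorems for the covering dimension of topological
groups,'' arXiv:2507.14889 (2025).

\bibitem{Ts}
K.~Tsuda, ``An $n$-dimensional version of Wage's example,'' Colloq. Math. \textbf{49}, 15--19 (1984).

\bibitem{W}
M.~L.~Wage, ``The dimension of product spaces,'' Proc. Nat. Acad. Sci. U.S.A. \textbf{75}, 4671--4672
(1978).

\end{thebibliography}

\end{document}
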